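# Single-atom heat machines that approach the second-law limit without compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy quantization allows an Otto engine to run with an incompressible working substance. We determine how far this effect goes. At every compression ratio, including constant volume, one particle in a well with repulsive point barriers realizes exactly every pair of heats that obeys the strict Clausius inequality. Every engine and refrigerator among these can also be driven by sliding one smooth dimple along a rigid well, an operation that does no classical work. We then find the best engine that can be built from a convex trap and $N$ barriers. Its work per cycle is $k_B(T_h-T_c)\ln N-k_B(T_h+T_c)\ln\ln N$ plus an explicit constant, up to a vanishing error, and we obtain its work–efficiency frontier to leading order. Both optima are reached at constant volume by modulating a single barrier. The classical engines of this family cannot deliver more than $\frac32k_B(T_h-T_c)$.

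---

A quantum particle responds to changes of its trap that a classical particle ignores. Gelbwaser-Klimovsky *et al.* [1] used this to show that a $\delta$-barrier can change the efficiency and operation mode of an Otto machine, and can drive it at constant volume. They reached the Carnot efficiency within a two-level approximation, and suggested that further barriers could extend this to more levels. At that point, however, the output vanishes. Later studies found related effects in area-preserving deformations [2], size-invariant shape changes [3], changes of the trap exponent [4] and twisted geometries [5]. These works analyze particular deformations. To our knowledge, neither the range of attainable performances nor the optimum for a given number of barriers has been determined.

Two other lines of work are close to ours. Allahverdyan and co-workers treated the energy levels as free parameters. They showed that a ground state below a highly degenerate level, or below a quasi-continuum, gives a large output near the Carnot bound [6,7]. We borrow both spectra. Thomas, Das and Ghosh [8] showed that $N$ barriers yield $k_B(T_h-T_c)\ln(N+1)$ at Carnot efficiency in a low-temperature Stirling cycle (see also [9]). That cycle moves the levels reversibly during contact with the baths, which an Otto cycle cannot do.

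In this Letter we show that: *i)* the second law is the only constraint on a quantum Otto machine, whatever its compression ratio; *ii)* for engines and refrigerators this remains true with a smooth single-well potential, so it is not an artifact of the $\delta$-function limit; *iii)* for convex traps with $N$ barriers there are asymptotically sharp bounds on work and efficiency, and an incompressible engine attains them. The proofs retain the whole spectrum and are given in the Supplementary Information (SI).

We consider one particle of mass $m$ in one dimension, set $k_B=1$, and fix bath temperatures $T_h>T_c>0$ with difference $\Delta T$. The particle equilibrates with the hot bath in a potential with levels $E_{1,h}\le E_{2,h}\le\dots$, acquiring Gibbs populations $p_n$. It equilibrates with the cold bath in a potential with levels $E_{n,c}$, acquiring populations $q_n$. The adiabatic strokes preserve populations, so the absorbed heats are

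$$Q_h=\sum_nE_{n,h}(p_n-q_n),\qquad Q_c=\sum_nE_{n,c}(q_n-p_n).\tag{1}$$

The extracted work is $w=Q_h+Q_c$. The entropy production and the engine efficiency $\eta=w/Q_h$ satisfy

$$\sigma\equiv-\frac{Q_h}{T_h}-\frac{Q_c}{T_c}=\sum_n(p_n-q_n)\ln\frac{p_n}{q_n},\qquad \eta=\frac{\eta_{Car}}{1+T_c\sigma/w},\tag{2}$$

where $\eta_{Car}=\Delta T/T_h$. Hence $\sigma>0$ unless $p=q$, in which case both heats vanish.

We use two deformations of an infinite well of length $L$. A *barrier* is a term $g\,\delta(x-x_0)$ with $0\le g<\infty$. As in [1], its classical version is the zero-width limit of a thin wall, whose adiabatic insertion leaves the particle's energy unchanged. A *dimple* of width $\alpha$ is the potential

$$V_z(x)=-\frac{\hbar^2}{2m\alpha^2}\,u\!\left(\frac{x-z}{\alpha}\right),\qquad 0\le z\le L-\alpha,\tag{3}$$

where $0\le u\le1$ is a fixed, nonzero, smooth, single-peaked function supported in $[0,1]$. The compression ratio is $r=L_c/L_h$.

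**Result 1.** *Fix $r>0$ and any pair $(Q_h,Q_c)$ with $\sigma>0$.*

*(a) For every $L_h$, finitely many barriers can be placed in the hot and cold wells so that the heats are exactly $(Q_h,Q_c)$.*

*(b) If $Q_hQ_c<0$, the same heats are obtained without barriers in a sufficiently long well with one dimple. The strokes translate the dimple and, if $r\ne1$, dilate it with the well.*

*In both cases the classical hot-to-cold stroke multiplies the particle's energy by $r^{-2}$. The classical machine therefore has the operation mode and efficiency of an ideal gas, and does no work when $r=1$.*

The proofs are in SI-II and SI-III. By Eq. (2), the only pair not covered by (a) and not forbidden is $(0,0)$. In particular, an incompressible engine can have any work $w>0$ together with any efficiency $0<\eta<\eta_{Car}$. The condition in (b) covers all three modes discussed in [1]: engine, refrigerator and heater.

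The mechanism in (b) is simple. Moving the dimple leaves the classical action of every orbit unchanged. The quantum ground state, however, is deeply bound when the dimple is at the center and unbound when it touches a wall. The position of the dimple thus sets the gap between one state and a quasi-continuum. Dimples are a known tool for controlling phase-space density [10], and potentials with equal classical periods are known to have different spectra in general [11]. Result 1(b) shows that this difference suffices for any engine or refrigerator.

We next ask how many barriers a given performance requires. Divide a well of fixed length into $N+1$ equal cells. Keep $N-1$ of the barriers very high and modulate only the first. This is the double-well engine of [1] with $N-1$ static cells added. Its low spectrum consists of a ground state and an $N$-fold level, separated by a gap that the modulated barrier controls. If the ground-state population is $b$ at the hot bath and $1-a$ at the cold bath, the gaps and the work are

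$$\Delta_h=T_h\ln\frac{Nb}{1-b},\qquad \Delta_c=T_c\ln\frac{N(1-a)}{a},\qquad w=(1-a-b)(\Delta_h-\Delta_c),\tag{4}$$

up to errors controlled in SI-IV. This is the spectrum of [6], where its optimality among finite-level systems was found numerically. A trapped particle has infinitely many levels and arbitrarily large entropy, so finite-level bounds do not apply to it. Nevertheless, this design is asymptotically optimal within a much larger family.

**Result 2.** *Consider all Otto engines whose hot potential is a convex trap with at most $N$ barriers. The cold potential may be arbitrary, and the work strokes may be any unitary evolutions. As $N\to\infty$,*

$$\sup w=\Delta T\ln N-\sum_{i=h,c}T_i\ln\frac{e\,\Delta T\ln N}{T_i}+o(1).\tag{5}$$

*Fix $w_0>0$ and $f_0<1$. Let $\eta_N(w)$ be the supremum of the efficiency over the engines that deliver at least $w$. Uniformly for $w_0\le w\le f_0\Delta T\ln N$,*

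$$\eta_{Car}-\eta_N(w)=\frac{4T_c}{T_h\ln N}\,\operatorname{artanh}\!\left(\frac{w}{\Delta T\ln N}\right)\,[1+o(1)].\tag{6}$$

*Both formulas remain true if the family is reduced to the constant-volume engines with one modulated barrier, for any fixed $L$ and $m$.*

The upper bounds are proved in SI-V to SI-VII. They cover infinite wells, harmonic traps and all other convex shapes, with arbitrary barrier positions and strengths. Neither a piston, nor control of all the barriers, nor fast driving improves any displayed term. Convexity cannot be dropped, since Result 1(b) gives unbounded work with $N=0$.

At fixed work, Eq. (6) gives a deficit $4T_cw/(T_h\Delta T\ln^2N)$, of the order familiar from finite-size bounds on irreversibility [12]. Equation (5) shows that the Otto engine falls behind the Stirling engine of [8] by $(T_h+T_c)\ln\ln N+O(1)$.

Every classical engine in the family of Result 2 obeys (SI-V)

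$$w_{cl}\le\tfrac32\Delta T.\tag{7}$$

The comparison in [1] was between two versions of one machine, and left the classical designer free to catch up by changing the machine. Equations (5) and (7) separate the two theories by an unbounded factor even after each has been optimized over this entire family.

In summary, energy quantization lets an incompressible single-atom machine do everything that the strict Clausius inequality permits. For convex traps, the necessary and sufficient number of barriers grows exponentially with $w/\Delta T$. Our statements concern average energies per cycle with complete thermalization. High barriers slow down relaxation, and we make no claim about power. The expansions (5) and (6) converge only logarithmically, so the exact optimum for a few barriers remains open, as does the extension to interacting particles.

---

# Supplementary information

We use units with $\hbar^2/2m=1$, and write $\lambda=\ln N$. Constants $c,C>0$ may depend on the temperatures and on other fixed data. The min–max principle and Dirichlet–Neumann bracketing are used as in [13].

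## I. Wells with barriers

Let $e_n$ be the levels of a trap without barriers. With at most $N$ barriers, including impenetrable ones,

$$e_n\le E_n\le e_{n+N}.\tag{S1}$$

The lower bound holds because the barriers are repulsive. For the upper bound, the span of the first $n+N$ unperturbed eigenfunctions contains an $n$-dimensional subspace that vanishes at every barrier, and min–max applies. For an infinite well, $e_n=\epsilon n^2$ with $\epsilon=\pi^2/L^2$. For finite barriers the levels are simple, so adiabatic strokes preserve their order.

*High levels.* Suppose that both wells have fixed lengths and $E_{N+2}\ge2E_1$. For $n\ge N+2$, Eq. (S1) gives $E_n-E_1\ge\epsilon n^2/2$ and $E_n\le4\epsilon n^2$. The populations of these levels are therefore at most $e^{-cn^2}$. Removing them and renormalizing changes the heats by $O(e^{-cN^2})$.

*Finite barriers.* Replace the impenetrable barriers by barriers of strength $G$. By monotone convergence of quadratic forms [14], each level increases to its impenetrable value as $G\to\infty$. Each level is also continuous in the barrier positions, for finite and infinite $G$. By Dini's theorem, the convergence is uniform on compact sets of positions. At fixed $N$, Eq. (S1) dominates the sums in Eq. (1). Hence the heats are continuous in the positions and converge uniformly as well.

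## II. Prescribing both heats with barriers

We prove Result 1(a). Describe a pair of heats by $y=(s,\sigma)$, where $s=Q_h/T_h$. Let $\mathcal D$ be a closed disc in the half-plane $\sigma>0$, centered at the target $y_*$. For each $y\in\mathcal D$, define $\rho\in(0,1/3)$ by

$$\tfrac23(1-3\rho)\ln\frac{1-2\rho}{\rho}=\sigma.$$

The left side decreases from $\infty$ to $0$, so $\rho$ is unique and continuous in $\sigma$. For a large integer $M$, set

$$(R_0,R_1,R_2)=\Big(\rho+\frac{s}{2\ln M},\ 1-2\rho,\ \rho-\frac{s}{2\ln M}\Big).$$

Take three groups $j=0,1,2$, of $M^j$ levels each, with energies

$$\mathcal E_{j,h}=T_h\,j\ln M,\qquad \mathcal E_{j,c}=T_c\,(j\ln M-\ln R_j).\tag{S2}$$

For large $M$, both sequences increase with $j$. The group populations are $1/3$ at the hot bath and $R_j$ at the cold bath. This finite system has

$$\frac{Q_h}{T_h}=\ln M\sum_jj\,(\tfrac13-R_j)=(R_0-R_2)\ln M=s.$$

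Its entropy production is $-\sum_j(\frac13-R_j)\ln R_j$, which tends to $\sigma$ uniformly on $\mathcal D$.

To realize either spectrum in a well of length $L$, use impenetrable barriers to form $d=1+M+M^2$ cells. Give $M^j$ of them the length $l_j=\pi/\sqrt{A+\mathcal E_j}$. The condition $\sum_jM^jl_j=L$ determines $A>-\mathcal E_0$ uniquely and continuously in $y$.

The shortest cell has length at most $L/d$, so $A+\mathcal E_2\ge\epsilon d^2$. Since $\mathcal E_2-\mathcal E_0=O(\ln M)$, we have $A+\mathcal E_2<4(A+\mathcal E_0)$ for large $M$. The lowest $d$ levels are thus the cell ground states, and they reproduce (S2) up to a shift that cancels in Eq. (1). The next level is $4E_1$, so SI-I applies with $N=d-1$.

Choose first $M$ and then a finite $G$ large enough. The exact heats then define a continuous map $\Phi$ on $\mathcal D$ such that $|\Phi(y)-y|$ is smaller than the radius of $\mathcal D$. The map $y\mapsto y_*+y-\Phi(y)$ sends $\mathcal D$ into itself. By Brouwer's theorem it has a fixed point, and there $\Phi(y)=y_*$.

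A stroke lowers one set of barriers, changes the length if $r\neq1$, and raises the other set. No barrier is moved while it is raised. Classically, only the change of length affects the energy, and it multiplies it by $r^{-2}$.

## III. Prescribing both heats with a dimple

We prove Result 1(b). The dilation $V(x)\mapsto r^{-2}V(x/r)$ multiplies both the quantum levels and the classical energy at fixed action by $r^{-2}$. Replacing $(T_c,Q_c)$ by $(r^2T_c,r^2Q_c)$ therefore reduces the problem to $r=1$. The argument below does not use the ordering of the temperatures.

*Classical stroke.* The potential is a single well, so each energy $E\neq0$ above its minimum has one periodic orbit. The adiabatic invariant $\oint\sqrt{E-V_z(x)}\,dx$ does not depend on $z$. Translating the dimple therefore conserves the energy.

*Ground state.* Set $\alpha=1/\ln L$, let $L$ be large, and write $B(z)=-E_1(z)$. This function is continuous. Any wavefunction with $\psi(0)=0$ satisfies $\int_0^\alpha|\psi'|^2\ge(\pi/2\alpha)^2\int_0^\alpha|\psi|^2$. Since $\pi^2/4>1\ge u$, it follows that $B(0)<0$.

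On the whole line, $-\partial_x^2-u$ has a bound state because $\int u>0$. It thus has a compactly supported trial function of negative energy. Rescaling this function shows that $B\ge c/\alpha^2=c\ln^2L$ when the dimple is at the center. Hence $B$ takes every value in $(0,c\ln^2L]$.

*Excited states.* Since $V_z\le0$, we have $E_n\le\epsilon n^2$. For a lower bound, impose Neumann conditions at $z$ and $z+\alpha$. An outer interval of length $l$ has levels $\pi^2(k-\frac12)^2/l^2$, with $k\ge1$. The inner interval has one lowest level, followed by levels of at least $(\pi^2k^2-1)/\alpha^2\ge\pi^2(k-\frac12)^2/\alpha^2$. There is therefore at most one negative level, and at most $L\sqrt E/\pi+5/2$ levels up to any $E\ge0$. Consequently

$$\epsilon\,(n-3)_+^2\le E_n\le\epsilon n^2\qquad(n\ge2).$$

Uniformly in $z$, this gives

$$\sum_{n\ge2}e^{-E_n/T}=L\sqrt{T/4\pi}+O(1),\qquad \sum_{n\ge2}\epsilon n^2e^{-E_n/T}=O(L).\tag{S3}$$

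Let $P=1-p_1$ and $R=1-q_1$. Measuring energies from the ground state in Eq. (1) and using (S3), we find

$$Q_h=B_h(P-R)+O(P+R),\qquad Q_c=-B_c(P-R)+O(P+R).\tag{S4}$$

*Tuning.* Suppose $Q_h>0>Q_c$. The other case follows by exchanging the labels $h$ and $c$. Write $Q_h=sT_h$ and $Q_c=-\kappa sT_c$, so that $s>0$ and $\sigma>0$ means $\kappa>1$. Take a closed rectangle in this region with the target $(s_*,\kappa_*)$ in its interior. For $(s,\kappa)$ in the rectangle, choose

$$B_h=T_h\ln\frac{L\ln L\,\sqrt{T_h/4\pi}}{s},\qquad B_c=\kappa T_c\ln L.\tag{S5}$$

Both values are positive and $O(\ln L)$, so they are available. Equation (S3) gives $P=(s/\ln L)[1+o(1)]$ and $R=O(L^{1-\kappa})$. By (S4), the exact heats have coordinates $(s,\kappa)+o(1)$, uniformly on the rectangle.

By continuity, there is an interval of hot positions $z_h$ on which $B$ stays within the range of $B_h$ in (S5) and takes the two extreme values at the endpoints. Choose an interval of cold positions $z_c$ in the same way. For large $L$, the exact $s-s_*$ has opposite signs on the two $z_h$ edges of the product of these intervals. The exact $\kappa-\kappa_*$ has opposite signs on the two $z_c$ edges. The Poincaré–Miranda theorem then gives a point where both vanish.

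## IV. The engine with one modulated barrier

Let $l=L/(N+1)$ and $E_*=\pi^2/l^2=\epsilon(N+1)^2$, and take the static barriers to be impenetrable. The first two cells form a double well with central barrier $g$. Its lowest odd state and the ground states of the other $N-1$ cells form an $N$-fold level at $E_*$.

The even states have energy $k^2$, where $k\cot kl=-g/2$. As $g$ runs over $[0,\infty)$, the lowest one runs over $[E_*/4,E_*)$. All remaining levels are at least $9E_*/4$. Every gap in $(0,3E_*/4]$ is therefore available, which includes the gaps of order $\lambda$ used below. By SI-I, Eq. (4) holds up to $O(e^{-cN^2})$, also with sufficiently high finite static barriers. Explicitly,

$$w=(1-a-b)\Big[\Delta T\lambda-T_h\ln\frac{1-b}{b}-T_c\ln\frac{1-a}{a}\Big]+O(e^{-cN^2}).\tag{S6}$$

The choice $b=T_h/(\Delta T\lambda)$, $a=T_c/(\Delta T\lambda)$ gives the right side of Eq. (5).

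The choice $a=b=(1-t)/2$ gives, up to the same error,

$$w=t\,[\Delta T\lambda-2(T_h+T_c)\operatorname{artanh}t],\qquad\sigma=4t\operatorname{artanh}t.$$

For a required output $f\Delta T\lambda\geq w_0$ with $f\le f_0$, take $t=f(1+\lambda^{-1/2})$. For large $N$ the engine exceeds that output, and Eq. (2) gives the right side of Eq. (6).

## V. Counting the levels of a convex trap

A convex trap is a continuous convex function $V$ on a closed interval, with hard walls at finite ends and $V\to\infty$ at infinite ends. We set $\min V=0$. The length $\ell(E)$ of the set $\{V\le E\}$ is nonnegative, nondecreasing and concave. Define the semiclassical level count

$$I(E)=\frac1\pi\int\sqrt{(E-V)_+}\,dx=\frac{\sqrt E}{\pi}\int_0^1\ell\big(E(1-v^2)\big)\,dv.$$

The properties of $\ell$ imply, for $k\ge1$,

$$k^{1/2}I(E)\le I(kE)\le k^{3/2}I(E),\qquad I(E)\ge\frac{2}{3\pi}\,\ell(E)\sqrt E.\tag{S7}$$

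Cut the trap where $V=jE/K$, for $j=1,\dots,K$. The set $\{V\le E\}$ splits into at most $2K$ pieces, on each of which $V$ varies by at most $E/K$. The pieces outside this set have no Neumann level up to $E$.

On an inner piece of length $l$, compare $V$ with its maximum and its minimum. The Dirichlet count is at least the piece's share of $I(E)$ minus $1+l\sqrt{E/K}/\pi$. The Neumann count is at most that share plus the same amount. By bracketing and (S7), the number of unperturbed levels up to $E$ differs from $I=I(E)$ by at most $2K+3I/(2\sqrt K)$.

Take $K=\lceil I^{2/3}\rceil$ and use (S1). With at most $N$ barriers, the number $n(E)$ of levels up to $E$ obeys

$$I-6I^{2/3}-N\le n(E)\le I+6I^{2/3}\qquad(I\ge1).\tag{S8}$$

The constants do not depend on the trap.

*Classical ceiling.* We have $\int e^{-V/T}dx=\int_0^\infty e^{-v}\ell(vT)\,dv$. By concavity, this integral divided by $T$ is nonincreasing in $T$. Its logarithmic derivative then gives $\langle V\rangle_T\le T$. Zero-width barriers do not contribute to the classical mean energy. Since the hot Hamiltonian is nonnegative, $Q_h\le\langle H_h\rangle_{T_h}\le3T_h/2$. The Carnot bound $w_{cl}\le\eta_{Car}Q_h$ yields Eq. (7).

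## VI. Two bounds from the hot spectrum

We now consider any engine in the family of Result 2, with $w>0$. The cold Hamiltonian is assumed only to have a discrete spectrum and a Gibbs state of finite energy.

Among all unitary images of a Gibbs state, the one with decreasing populations on increasing levels has the least energy [15]. Non-adiabatic strokes therefore lower both heats relative to Eq. (1). They lower $w$, raise $\sigma$, and by Eq. (2) lower $\eta$. It suffices to treat Eq. (1).

In this section $E_n$, $n(E)$, $I$ and the partition function $Z$ refer to the hot potential, and $T=T_h$. Define $\Lambda$ by $I(\Lambda)=N$. We take $N$ large, and all error terms are uniform over the family.

### Wide traps: $\Lambda\le\sqrt\lambda\,T$

Set $\hat E=16\sqrt\lambda\,T$. By (S7), $I(\hat E)\ge4N$, so (S8) gives $n(\hat E)\ge I(\hat E)/2$. Hence $Z(T)\ge\frac12I(\hat E)e^{-\hat E/T}$. Also,

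$$Z(2T)=\int_0^\infty e^{-v}n(2Tv)\,dv\le2I(\hat E)\int_0^\infty e^{-v}(1+v)^{3/2}dv.$$

It follows that $\sum_np_ne^{E_n/2T}=Z(2T)/Z(T)\le Ce^{\hat E/T}$. This bounds the second moment of $(E_n-2\hat E)_+$ by a constant, so $\sum_np_nE_n^2\le C\lambda$.

For an engine, $w\le Q_h\le\sum_{p_n>q_n}(p_n-q_n)E_n$. Moreover, $\ln(p_n/q_n)\ge1-q_n/p_n$ and Eq. (2) give

$$\sum_{p_n>q_n}\frac{(p_n-q_n)^2}{p_n}\le\min(1,\sigma).$$

The Cauchy–Schwarz inequality now yields

$$w^2\le C\lambda\min(1,\sigma).\tag{S9}$$

### Narrow traps: $\Lambda>\sqrt\lambda\,T$

Set $\gamma=\lambda^{-1/4}$ and $\phi_n=[E_n-(1+2\gamma)\Lambda]_+/T$. By (S7) and (S8),

$$\begin{aligned}Y\equiv\sum_ne^{-\phi_n/2}&=\int_0^\infty e^{-v}\,n\big((1+2\gamma)\Lambda+2Tv\big)\,dv\\&\le N(1+6N^{-1/3})\int_0^\infty e^{-v}\Big(1+2\gamma+\frac{2v}{\sqrt\lambda}\Big)^{3/2}dv=N[1+o(1)].\end{aligned}\tag{S10}$$

The same two equations give

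$$n\big((1+\gamma)\Lambda\big)\ge N(\sqrt{1+\gamma}-1)-O(N^{2/3})\ge\gamma N/3.$$

Hence $Z(T)\ge(\gamma N/3)e^{-(1+\gamma)\Lambda/T}$. Since $\gamma\Lambda/T>1/\gamma$, every level with $\phi_n>0$ has $p_n\le(3/\gamma N)e^{-1/\gamma}e^{-\phi_n}$. Using $\phi e^{-\phi}\le e^{-\phi/2}$, we obtain

$$\sum_np_n\phi_n\le\frac{3Y}{\gamma N}\,e^{-1/\gamma}=o(1).\tag{S11}$$

We convert these estimates into an entropy bound by the coupling method of [16]. Let $S$ be the Shannon entropy, $h_2$ the binary entropy, and $t=\sum_n(p_n-q_n)_+\in(0,1)$. Define the probability distributions $\mu=\min(p,q)/(1-t)$ and $\nu=(p-q)_+/t$. Then $p=(1-t)\mu+t\nu$, and $q$ also contains $\mu$ with weight $1-t$. The mixing inequalities give

$$S(p)\le h_2(t)+(1-t)S(\mu)+tS(\nu),\qquad S(q)\ge(1-t)S(\mu).$$

The Gibbs inequality gives $S(\nu)\le\ln Y+\frac12\sum_n\nu_n\phi_n$. Since $t\nu_n\le p_n$, Eqs. (S10) and (S11) imply

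$$\Delta S\equiv S(p)-S(q)\le t\lambda+h_2(t)+o(1).\tag{S12}$$

No property of the cold spectrum has been used.

## VII. Upper bounds on work and efficiency

Substituting the Gibbs form of the populations into Eq. (1) gives

$$w=\Delta T\,\Delta S-T_hD(q\|p)-T_cD(p\|q),\tag{S13}$$

where $D$ is the relative entropy. Let $\mathcal A=\{n:q_n>p_n\}$, and set $b=p(\mathcal A)$ and $a=1-q(\mathcal A)$. Then $t=1-a-b$. Grouping the levels into $\mathcal A$ and its complement can only lower a relative entropy, so

$$D(q\|p)\ge(1-a)\ln\frac1b-h_2(a),\qquad D(p\|q)\ge(1-b)\ln\frac1a-h_2(b).\tag{S14}$$

The same grouping gives the known bound [17]

$$\sigma\ge t\ln\Big(1+\frac{t}{ab}\Big)\ge4t\operatorname{artanh}t,\tag{S15}$$

where the last step uses $ab\le(1-t)^2/4$.

*Work.* We need only consider engines with $w\ge\Delta T\lambda-2(T_h+T_c)\ln\lambda$, because the right side of Eq. (5) is larger than this for large $N$. By (S9), these engines have narrow traps. Equations (S12) and (S13) then force $a+b=O(\ln\lambda/\lambda)$. The terms $h_2(t)$, $h_2(a)$ and $h_2(b)$ are thus $o(1)$, and

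$$w\le\Delta T\lambda-\Big[\Delta T\lambda\,b+T_h(1-a)\ln\frac1b\Big]-\Big[\Delta T\lambda\,a+T_c(1-b)\ln\frac1a\Big]+o(1).$$

For all $X,\tau,b>0$ we have $Xb+\tau\ln(1/b)\ge\tau\ln(eX/\tau)$. Apply this to the two brackets, with $X=\Delta T\lambda$ and with $\tau=T_h(1-a)$ and $\tau=T_c(1-b)$, respectively. Replacing these values of $\tau$ by $T_h$ and $T_c$ changes the result by $O[(a+b)\ln\lambda]=o(1)$. This is the upper bound in Eq. (5).

*Efficiency.* Suppose an engine delivers $w'\ge w=f\Delta T\lambda$, with $w\ge w_0$ and $f\le f_0$. We claim that

$$\frac{\sigma}{w'}\ge\frac{4\operatorname{artanh}f}{\Delta T\lambda}\,[1-o(1)].\tag{S16}$$

For a wide trap, (S9) gives $\sigma/w'\ge w/(C\lambda)\ge cf$. The right side of (S16) is $O(f/\lambda)$, so the claim holds.

For a narrow trap, (S12) and (S13) give

$$\frac{w_0}{\Delta T}\le\frac{w'}{\Delta T}\le t\lambda+h_2(t)+o(1).$$

This forces $t\ge\lambda^{-2}$ for large $N$. Therefore $h_2(t)\le t\ln(e/t)\le t(1+2\ln\lambda)$. The additive $o(1)$ is negligible compared with $w'\ge w_0$, so

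$$t\ge\frac{w'}{\Delta T\lambda}\,[1-o(1)]\ge f\,[1-o(1)].$$

Inserting the first inequality into the prefactor of (S15), and the second into its $\operatorname{artanh}$, proves (S16). The error is uniform because $f\le f_0<1$.

Equations (2) and (S16) show that $\eta_{Car}-\eta$ is at least the right side of Eq. (6). Together with the construction in SI-IV, this proves Result 2.
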